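# Exact thresholds and finite-size exponents of synchronous firing in strongly coupled active rotators with quenched Gaussian noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ globally coupled active rotators with Gaussian natural frequencies of mean $\omega_0$ and standard deviation $\sigma$, at large coupling $C$ and with $\sigma$ of order $C$. We prove that the global phase obeys an Adler equation with an explicit pinning strength. This gives both critical diversities with an error $O(1/C)$. Our main result is the finite-size scaling limit at both transitions: $N^{1/4}$ times the mean phase velocity converges to the square root of the positive part of a Gaussian variable. The exponents of the critical window and of the fluctuations are therefore both $1/2$, in place of the values $1/3$ and $2/3$ suggested by earlier simulations. The proofs include the rotators that drift. They apply to initial states near the partially locked state and to averaging times $N^\vartheta$ with $1/4<\vartheta<5/16$.

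## I. Introduction

A population of excitable units that rests when the units are identical can fire in unison when they are made different, and can stop again when they differ too much. Coupled active rotators [1] are the standard example [2]. Two basic questions are where the two transitions lie and how they are rounded in a finite population.

Komin and Toral [3] addressed both questions. Their order parameter expansion gives, at large coupling, $\sigma_c=C\sqrt{2(1-\omega_0)}$ and $\sigma_c'=C\sqrt{2(1+\omega_0)}$, and they found the second value to be much too large. From simulations they proposed that the critical window has width $N^{-b}$ and that the fluctuations grow as $N^c$, with $b=1/3$ and $c=2/3$.

For $N=\infty$ the stationary states satisfy exact implicit equations [4–7]. Lafuerza, Colet and Toral [6] solved these numerically for Gaussian frequencies and identified both boundaries, at strong enough coupling, as saddle-node bifurcations on an invariant circle (SNIC). Their analytical approximation omits the drifting rotators and describes the lower boundary. The dynamics is known in detail for Lorentzian frequencies [8,9], but there diversity does not induce firing [6]. Antonsen et al. [5] observed a marked dependence on $N$ near the SNIC and left its quantification open.

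Here we treat the finite system with Gaussian frequencies directly. We obtain both boundaries at large coupling from one explicit function, prove that they govern the dynamics, and derive the finite-size exponents and scaling functions.

Several ingredients come from earlier work. Continuation to complex frequencies is due to Ott and Antonsen [8]. The stability of Kuramoto's locked state was established in [10,11]. Reduction to a circle of synchronized states was carried out for identical rotators with thermal noise in [12]. The idea that finite-size rounding comes from a sample-dependent shift of the threshold appears in [13], and a sample-dependent drift of order $N^{-1/2}$ was proved for the noisy Kuramoto model in [14]. The additional step needed here is to control the sampling error, without noise, on the critical time scale $N^{1/4}$.

Section II defines the model. Section III derives the phase equation and the phase diagram. Section IV treats finite-size scaling, and Section V concludes.

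## II. Model

The phases obey

$$\frac{d\phi_j}{dt}=\omega_0+\sigma x_j-\sin\phi_j+\frac CN\sum_{k=1}^N\sin(\phi_k-\phi_j),\tag{1}$$

where $\omega_0>0$ and the $x_j$ are independent with density $g(x)=e^{-x^2/2}/\sqrt{2\pi}$. Let $z=\rho e^{i\Psi}=N^{-1}\sum_je^{i\phi_j}$. The observables are those of [3]:

$$m=\frac{\Psi(t=T)-\Psi(0)}{T},\qquad \chi=\frac N{\sigma^2}\Big[\langle\!\langle m^2\rangle\!\rangle-\langle\!\langle m\rangle\!\rangle^2\Big].\tag{2}$$

Double brackets denote the average over samples. We take $T=N^\vartheta$ with fixed $\vartheta\in(1/4,5/16)$, which is long compared with the critical time scale. To have $m$ always defined, we set $m=0$ if $\rho$ ever falls below $1/N$.

Put $s=\sigma/C$, $K=1/s$ and $\varepsilon=1/\sigma$. A dot denotes the derivative with respect to $\tau=\sigma t\in[0,\sigma T]$. Then $e^{i\phi_j}$ is the value at $\zeta=x_j$ of a solution $u(\zeta,\tau)$ of

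$$\dot u=i(\zeta+\varepsilon\omega_0)u+\tfrac12\big(h-\bar hu^2\big),\qquad h=Kz+\varepsilon.\tag{3}$$

For $\varepsilon=0$ this is the Kuramoto model. Its partially locked state has a constant field $h=B>0$ and profile

$$A(\zeta)=\frac{p+i\zeta}{B},\qquad p=\sqrt{B^2-\zeta^2},\qquad \operatorname{Im}\zeta\ge0.\tag{4}$$

We use the principal root, extended by continuity to the real axis. It satisfies $\operatorname{Re}p\ge\operatorname{Im}\zeta$, so $\operatorname{Re}A\ge0$. Also $|A|<1$ above the axis, and $A\to0$ at infinity. The coherence of this state and its self-consistency condition are

$$R=\int_{-B}^Bg(x)\sqrt{1-x^2/B^2}\,dx=\sqrt{\tfrac\pi8}\,Be^{-B^2/4}\big[I_0+I_1\big](B^2/4),\qquad s=\frac RB,\tag{5}$$

with $I_0,I_1$ the modified Bessel functions. Since $R/B=\int_{-1}^1g(Bx)\sqrt{1-x^2}\,dx$, the map $B\mapsto s$ is a decreasing diffeomorphism onto $(0,\sqrt{\pi/8})$. We keep $s$ in a fixed compact subinterval $I$. We take $C$ large depending on $\omega_0$ and $I$, and then $N$ large depending on $C$.

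The initial phases are $e^{i\phi_j(0)}=u_0(x_j)$. Here $u_0$ is any function holomorphic on the closed upper half-plane, with derivative bounded independently of $N$, with $|u_0|\le1$ and equality on $\mathbb R$, and with

$$\sup_{\mathbb R+i}|u_0-e^{i\psi_0}A|\le r_0\tag{6}$$

for some $\psi_0$. The small constant $r_0$ depends only on $\omega_0$ and $I$. For example, start all rotators at $\psi_0$ and run (3) with $\varepsilon=0$ and $h$ held at $Be^{i\psi_0}$. By (9) below, (6) holds after a fixed time.

The letter $M$ denotes constants independent of $N$. We write $X\prec Y$ if $|X|\le Y(\log N)^M$ for large $N$, and $x_+=\max(x,0)$.

## III. Method

### A. Sampling error

Regard the field $h(\tau)$ of the $N$ rotators as given, and solve (3) from $u_0$ for every $\zeta=x+iy$ with $y\ge0$. In this subsection we use only $|h|\le K+\varepsilon$, and constants may depend on $C$.

The quantity $n=1-|u|^2$ satisfies

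$$\dot n=2y(1-n)-n\operatorname{Re}(\bar hu).\tag{7}$$

Hence $|u|\le1$, and $u$ is holomorphic in $\zeta$ for all times. Differentiating (3) gives $|\partial_\zeta u|\le Me^{M\tau}$. On the real axis $u=e^{i\phi}$ with

$$\dot\phi=x+\varepsilon\omega_0-\operatorname{Im}(\bar hu).\tag{8}$$

The Cauchy–Riemann equations give $\partial_x\phi=-\partial_y\log|u|\ge0$ there. So $\phi$ is monotone in $x$, and by (8) its variation on a unit interval is at most $M(1+\tau)$.

Above the axis the solution forgets its past. For constants $h_*\ne0$ and $\varepsilon_*$, let $u_*=(h_*/|h_*|)A(\zeta+\varepsilon_*\omega_0)$, with $B=|h_*|$ in (4), be the corresponding stationary solution. With $\varrho=|h-h_*|+|\varepsilon-\varepsilon_*|$,

$$\partial_\tau(u-u_*)=\big[i(\zeta+\varepsilon_*\omega_0)-\tfrac12\bar hu-\tfrac12\bar h_*u_*\big](u-u_*)+O(\varrho).$$

Let $0<y\le1$. We have $\operatorname{Re}(\bar h_*u_*)\ge0$. By (7), $-\operatorname{Re}(\bar hu)\le\dot n/n$, and $n\ge y/M$ for $\tau\ge1$. Therefore, for $\tau\ge\tau_1\ge0$,

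$$|u-u_*|(\tau)\le \frac{M}{\sqrt y}\Big[e^{-y(\tau-\tau_1)}+\int_{\tau_1}^\tau e^{-y(\tau-\tau')}\varrho\,d\tau'\Big].\tag{9}$$

Now let $\Delta=N^{-1}\sum_j\delta_{x_j}-g\,dx$. Call a sample *regular* if, for $k=0,1,2$ and every interval $\mathcal I$,

$$\Big|\int_{\mathcal I}x^k\,d\Delta\Big|\le(\log N)^5\Big(\sqrt{\min(|\mathcal I|,1)/N}+1/N\Big).\tag{10}$$

Irregular samples have probability smaller than any power of $1/N$. Indeed, outside an event this small, all $|x_j|\le\log N$. Apply Bernstein's inequality, with failure probability $2e^{-\log^2N}$, to each interval in this range with endpoints in $N^{-1}\mathbb Z$. This also bounds the number of points per grid cell by $M\log^2N$, which extends the estimate to all intervals. From now on the sample is regular.

We convert (10) into a bound for holomorphic functions through the Stieltjes transform $D(\zeta)=\int(\zeta-x)^{-1}d\Delta(x)$, as is done in random matrix theory [15]. For $0<y\le2$,

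$$D(x'-iy)\prec\frac{(Ny)^{-1/2}+(Ny)^{-1}}{1+x'^2}.\tag{11}$$

To see this, integrate $\int x^k(\zeta-x)^{-1}d\Delta$ by parts, using the primitive of $x^k\,d\Delta$ that vanishes at $x'$. By (10) the result is

$$\prec\int\frac{\sqrt{|r|/N}+1/N}{r^2+y^2}\,dr\le M\big[(Ny)^{-1/2}+(Ny)^{-1}\big].$$

The decay in $x'$ then follows from $\zeta^2D=\int x\,d\Delta+\int x^2(\zeta-x)^{-1}d\Delta$.

Let $V$ be bounded and holomorphic in the upper half-plane and continuous up to $\mathbb R$. Suppose that $\operatorname{Im}V$ has variation at most $MT$ on each real unit interval. Suppose also that $|V(x+iy_0)-V(x)|\le1/N$ for all real $x$, with $y_0=e^{-MT}$. Then, for $1/N\le y\le1$,

$$\int V\,d\Delta\prec T\sqrt{\frac yN}+\frac{T^2}N+\frac{\sup_{\mathbb R+iy}|V|}{\sqrt{Ny}}.\tag{12}$$

For the proof, write $V(x+iy_0)=V(x+2iy)-i\int_{y_0}^{2y}V'(x+ir)\,dr$. The Schwarz formula $V'(\zeta)=\pi^{-1}\int(x'-\zeta)^{-2}\operatorname{Im}V(x')\,dx'$, integrated by parts, and Cauchy's formula give

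$$\int V'(x+ir)\,d\Delta=\frac1\pi\int D(x'-ir)\,d\operatorname{Im}V(x'),$$

$$\int V(x+2iy)\,d\Delta=\frac1{2\pi i}\int D(x'-iy)\,V(x'+iy)\,dx'.$$

Inserting (11) and integrating over $r$ proves (12).

Take $V=u(\cdot,\tau)$ and $y=1/T$. Since $T\le N^{1/3}$, the sampling error obeys

$$E(\tau):=z-\int gu\,dx=\int u\,d\Delta\prec\sqrt{T/N},\qquad0\le\tau\le\sigma T.\tag{13}$$

The bound holds for every bounded field at once, so the dependence of $h$ on the sample causes no difficulty. We put $E_{\max}=\sup_\tau|E|+1/N$.

### B. Damping around the locked state

For the rest of Section III, constants are independent of $C$. We work with bounded continuous functions on $\mathbb R+i$, with the supremum norm, and read differential equations pointwise in $\zeta$. Write $\langle v\rangle=\int_{\mathbb R+i}gv\,d\zeta$. Shifting the contour gives $z=\langle u\rangle+E$.

Using $1-A^2=-2i\zeta A/B$ and $1+A^2=2pA/B$, the linearization of (3) about $A$, at $\varepsilon=E=0$, is

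$$L_0v=-pv+\frac AR\big[-i\zeta\operatorname{Re}\langle v\rangle+ip\operatorname{Im}\langle v\rangle\big].$$

Its characteristic equations are those of Mirollo and Strogatz [10]. We include the short stability argument because we need its constants. For $\operatorname{Re}\lambda>-1$ define

$$J(\lambda)=\Big\langle\frac A{\lambda+p}\Big\rangle,\qquad H(\lambda)=\Big\langle\frac{-i\zeta A}{\lambda+p}\Big\rangle.$$

The reflection $\zeta\to-\bar\zeta$ conjugates $p$, $A$ and $i\zeta$. Averages of real expressions in these quantities are therefore real.

Move the contour to the real axis. For $|x|>B$ put $q=\sqrt{x^2-B^2}$, so that $p=-iq\operatorname{sgn}x$ and $BA=i(|x|-q)\operatorname{sgn}x$. First,

$$BJ(0)=1-2\int_B^\infty g(x)\frac xq\,dx=1-e^{-B^2/2}.\tag{14}$$

Next let $\lambda\to i\nu$ with $\nu>0$. The region $|x|>B$ contributes to $B\operatorname{Im}J$ and $B\operatorname{Re}H$ only through the resonance at $x_\nu=\sqrt{B^2+\nu^2}$. The contributions are $\pi\nu g(x_\nu)(1-\nu/x_\nu)$ and $\pi\nu g(x_\nu)(x_\nu-\nu)$. Since $\int_{-B}^Bp\,(x_\nu^2-x^2)^{-1}dx=\pi(1-\nu/x_\nu)$, we get

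$$B\operatorname{Im}J(i\nu)=-\nu\int_{-B}^B[g(x)-g(x_\nu)]\,\frac{p}{x_\nu^2-x^2}\,dx<0,$$

$$B\operatorname{Re}[R-H(i\nu)]=\int_{-B}^B[g(x)-g(x_\nu)]\;p\,\frac{x_\nu^2-2x^2}{x_\nu^2-x^2}\,dx>0.$$

For the second sign, note that the weight after the bracket is positive for $|x|<x_0=\min(B,x_\nu/\sqrt2)$, negative beyond, and has integral $\pi\nu(x_\nu-\nu)\ge0$. Adding and subtracting $g(x_0)$ in the bracket gives positivity, also at $\nu=0$.

By the minimum principle, $R-H$ has no zero with $\operatorname{Re}\lambda\ge0$. The function $J$ avoids $(-\infty,0]$ on the imaginary axis and on large semicircles, where $J\sim R/\lambda$. By the argument principle it has no such zero either.

To remove the neutral rotation, define

$$\ell(v)=\operatorname{Im}\langle v/p\rangle/J(0),\qquad\text{so that }\ell(A)=0,\quad\ell(iA)=1.$$

Let $L$ be $L_0$ with $\operatorname{Im}\langle v\rangle$ replaced by $Y=\operatorname{Im}\langle v-v/p\rangle$. Then $L=L_0$ on the kernel of $\ell$, and $\ell(Lv)=-\ell(v)$.

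Suppose $\dot v=Lv+\varphi$. Variation of constants with the factor $e^{-p\tau}$, of modulus at most $e^{-\tau}$, gives uncoupled Volterra equations for $\operatorname{Re}\langle v\rangle$ and $Y$. Their characteristic functions are $1-H/R$ and $(\lambda+1)J/R$. Both are $1+O(1/|\lambda|)$ and have no zeros in a half-plane $\operatorname{Re}\lambda\ge-2\gamma$, with $\gamma>0$ uniform on $I$. Shifting the Laplace inversion contour shows that the resolvent kernels are $O(e^{-2\gamma\tau})$. Hence

$$\|v(\tau)\|\le Me^{-\gamma\tau}\|v(0)\|+M\int_0^\tau e^{-\gamma(\tau-\tau')}\|\varphi\|\,d\tau'.\tag{15}$$

Moreover $L=-p(1-\Pi)$ with $\Pi$ bounded and of real rank two. The determinant of $1-\Pi$ is the product of the characteristic functions at $0$. So $L^{-1}$ is bounded and depends smoothly on $s$.

### C. Derivation of the phase equation

On $\mathbb R+i$ write $u=e^{i\psi}(A+v)$ with $\psi=\arg\langle u/p\rangle$, so that $\ell(v)=0$. Substituting in (3) and applying $\ell$ gives the exact system

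$$\dot\psi=\Omega:=\frac{\ell(G)}{1+\ell(iv)},\qquad\dot v=Lv+\mathcal N,\qquad\mathcal N:=G-i\Omega(A+v).\tag{16}$$

Here, with $k=(\varepsilon+KE)e^{-i\psi}$,

$$G=i\varepsilon\omega_0(A+v)+\tfrac12\big[k-\bar k(A+v)^2\big]-\tfrac B2v^2-\tfrac K2\overline{\langle v\rangle}\,(2Av+v^2).$$

For small $v$, the maps $\Omega$ and $\mathcal N$ are smooth in $(\psi,v,E,s,\varepsilon)$, and $\ell(\mathcal N)=0$. At $v=0$, Eq. (14) gives

$$\Omega=\varepsilon\omega_0+\kappa\operatorname{Im}k,\qquad\boxed{\kappa(s)=\frac{R}{1-e^{-B^2/2}}}\tag{17}$$

where $B$ and $R$ are determined from $s$ by (5).

Set $E=0$. By the implicit function theorem, $v=-L^{-1}\mathcal N$ has a unique small solution $\hat v(\psi)$. It is smooth and periodic, is $O(\varepsilon)$ together with its derivatives in $\psi$ and $s$, and has $\ell(\hat v)=0$. Define

$$F(\psi)=\Omega(\psi,\hat v(\psi),0)=\varepsilon\big[\omega_0-\kappa\sin\psi+O(\varepsilon)\big].\tag{18}$$

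For the true solution put $w=v-\hat v(\psi)$. While $w$ is small, (16) gives

$$|\dot\psi-F|\le M\big[(\varepsilon+\|w\|)\|w\|+|E|\big],$$

$$\|\dot w-Lw\|\le M\big[(\varepsilon+\|w\|)\|w\|+\varepsilon|F|+|E|\big].\tag{19}$$

Let $W\ge\|w\|$ be the right side of (15) applied to $w$. Then $W(0)\le M(r_0+\varepsilon)$, and as long as $W$ is small,

$$\dot W\le-\tfrac\gamma2W+M\varepsilon|F|+M|E|.$$

By (13), $W$ therefore stays small up to time $\sigma T$.

The quantity $F$ varies slowly: $|\dot F|\le M\varepsilon(|F|+W+|E|)$. For a large constant $M_1$ and small $\varepsilon$, the function $W_1=W-M_1\varepsilon|F|$ thus obeys $\dot W_1\le-\gamma W_1/4+M|E|$. After a time $\tau_0=M\log N$ we obtain

$$\|w\|\le M(\varepsilon|F|+E_{\max}),\qquad\dot\psi=[1+O(\varepsilon^2)]\,F(\psi)+O(E_{\max}).\tag{20}$$

Finally, $z=e^{i\psi}(R+\langle v\rangle)+E$. Hence $\rho\ge R/2$, the difference $\Psi-\psi$ stays bounded, and

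$$m=\frac{\psi(\sigma T)-\psi(\tau_0)}T+O\Big(\frac{\log N}T\Big).\tag{21}$$

In the original time, (18) and (20) give the Adler equation

$$\frac{d\psi}{dt}=\omega_0-\kappa(s)\sin\psi+O(1/C).\tag{22}$$

### D. Phase diagram

We first count the roots of $\kappa=\omega_0$. With $\lambda=B^2/2$, Eq. (5) reads $R=\sqrt{\lambda/\pi}\int_0^1e^{-\lambda r}\sqrt{(1-r)/r}\,dr$. The convolution theorem then gives

$$\frac{R-\omega_0(1-e^{-\lambda})}{\lambda}=\int_0^\infty e^{-\lambda t}\big[\mathcal K(t)-\omega_0\mathbf 1_{t<1}\big]dt,\qquad\mathcal K(t)=\frac1\pi\int_0^1\sqrt{\frac{(1-tr)_+}{r(1-r)}}\,dr.$$

The function $\mathcal K$ is positive and decreases from $\mathcal K(0)=1$. So the bracket changes sign at most twice, and only once if $\omega_0\ge1$. By Laguerre's rule [16], a Laplace transform has no more real zeros, counted with multiplicity, than its integrand has sign changes.

Furthermore, $\kappa=1-s^2/2+O(s^4)$ as $s\to0$, and $\kappa\to\infty$ as $s\to\sqrt{\pi/8}$. Thus $\kappa$ has a minimum $\kappa_{\min}<1$. The equation $\kappa=\omega_0$ has no root for $\omega_0<\kappa_{\min}$, exactly two simple roots $s_-<s_+$ for $\kappa_{\min}<\omega_0<1$, and one simple root $s_+$ for $\omega_0\ge1$.

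At finite $C$, firing is decided by $\mathcal M(s,\varepsilon)=\min_\psi F/\varepsilon$. By (18) the minimum is unique and nondegenerate, so $\mathcal M$ is smooth. If $\mathcal M>0$, then (20) bounds $\dot\psi$ below by a positive constant. If $\mathcal M<0$, then $F$ takes both signs and (20) confines $\psi$ to a bounded interval.

The map $u(\zeta)\mapsto-\overline{u(-\bar\zeta)}$ takes (3) with $E=0$ to the same equation with $-\varepsilon$, and takes $\psi$ to $\pi-\psi$. Uniqueness of $\hat v$ gives $F(\pi-\psi;-\varepsilon)=-F(\psi;\varepsilon)$, so $\mathcal M$ is even in $\varepsilon$. With $\varepsilon=1/(Cs)$ we conclude that $\mathcal M=\omega_0-\kappa(s)+O(C^{-2})$ in $C^1(I)$. Each simple root of $\kappa=\omega_0$ therefore moves by $O(C^{-2})$, and no others appear.

Almost surely, the sample is regular for all large $N$. Comparing (22) with Adler equations of frequencies $\omega_0\pm M/C$, we arrive at the following statement.

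**Result 1.** *Let $\omega_0\ne\kappa_{\min}$, let the roots of $\kappa=\omega_0$ lie in the interior of $I$, and let $C\ge C_0(\omega_0,I)$. For each $\sigma$ with $\sigma/C\in I$, almost surely for all large $N$,*

$$m^2=\big(\omega_0^2-\kappa(\sigma/C)^2\big)_++O(1/C).$$

*If $\kappa_{\min}<\omega_0<1$, there are two critical diversities*

$$\sigma_c=s_-C+O(1/C),\qquad\sigma_c'=s_+C+O(1/C),\tag{23}$$

*such that $\liminf_N m>0$ for $\sigma_c<\sigma<\sigma_c'$, and $m\to0$ for $\sigma<\sigma_c$ or $\sigma>\sigma_c'$. If $\omega_0\ge1$, only $\sigma_c'$ is present. If $\omega_0<\kappa_{\min}$, then $m\to0$ throughout.*

Zeros of $F$ are stationary states, so these thresholds are saddle-node points of the stationary equations of [4–7].

Evaluating the Bessel functions in (5) gives $\kappa_{\min}\approx0.945$. For $\omega_0=0.97$, the value used in [3], it gives the following slopes. No argument depends on these decimals.

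| | $\sigma_c/C$ | $\sigma_c'/C$ |
|---|---|---|
| Expansion of [3] | 0.245 | 1.985 |
| Eq. (23), $C\to\infty$ | 0.232 | 0.415 |

The lower formula of [3] follows from $\kappa\approx1-s^2/2$. The upper transition is caused by the denominator in (17), which comes from the drifting rotators. It differs from $1$ by less than any power of $s$, so no expansion in powers of the diversity detects it. At $\sigma_c'$ the population is still coherent, with $R\approx0.85$ in this example. Firing stops because the global phase is pinned again.

## IV. Finite-size scaling

Fix $C\ge C_0$ and let $\sigma_*$ be either critical diversity. Put $\sigma=\sigma_*(1+\delta)$ with $|\delta|$ small, and

$$\eta=|\delta|+T^{4/5}N^{-1/2}(\log N)^M.$$

Constants may now depend on $C$, except in terms written with an explicit power of $\varepsilon$.

### A. Time-integrated sampling error

The bound (13) is larger than $N^{-1/2}$ and cannot resolve the critical window. We need a better estimate for time integrals of $E$.

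At $\sigma_*$ the function $F$ is nonnegative and has one zero $\psi_*$ per period, which is quadratic. The state $e^{i\psi_*}(A+\hat v(\psi_*))$ is stationary for (3) with some field $h_*$, and has modulus below one. It is therefore the profile $u_*$ of Section III A. This profile is Hölder continuous up to the real axis and has bounded variation there. By (10),

$$E_*:=\int u_*\,d\Delta\prec N^{-1/2}.$$

For $0\le\tau_1<\tau_2\le\sigma T$, apply (12) to

$$V=\int_{\tau_1}^{\tau_2}(\bar hu-\bar h_*u_*)\,d\tau.$$

A direct estimate of its variation would give order $T^2$. However, (8) shows that on the real axis

$$\operatorname{Im}\int_{\tau_1}^{\tau_2}\bar hu\,d\tau=(x+\varepsilon\omega_0)(\tau_2-\tau_1)-\phi(x,\tau_2)+\phi(x,\tau_1).$$

So $\operatorname{Im}V$, the only part that (12) needs, has variation at most $MT$ on unit intervals. The condition at height $y_0$ follows from the bound on $\partial_\zeta u$ and the Hölder continuity of $u_*$.

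By (9), $|V|\le My^{-3/2}(1+\int_{\tau_1}^{\tau_2}\varrho)$ on $\mathbb R+iy$. Also

$$\int V\,d\Delta=\bar h_*\int_{\tau_1}^{\tau_2}(E-E_*)\,d\tau+\int_{\tau_1}^{\tau_2}(\bar h-\bar h_*)E\,d\tau.$$

Choosing $y=T^{-2/5}$ in (12), and using (13) for the last term, we obtain

$$\Big|\int_{\tau_1}^{\tau_2}(E-E_*)\,d\tau\Big|\le\eta\Big(1+\int_{\tau_1}^{\tau_2}\varrho\,d\tau\Big).\tag{24}$$

Near the critical state, the sample therefore acts on average as a constant force $E_*$.

### B. Passage through the bottleneck

Let $\tau\ge\tau_0$ and $S=|\sin\frac12(\psi-\psi_*)|$. By (20), $F$ and $w$ are $O(S^2+\eta)$, while $E=O(\eta)$ and $\varrho=O(S+\eta)$.

Expand (16) to first order in $(w,E)$ and freeze the coefficients at $(\sigma_*,\psi_*)$:

$$\dot\psi=F+\Omega_1w+\Omega_2E+O(\mathcal R),\qquad\dot w=L_*w+PE-\hat v_\psi F+O(\mathcal R).$$

Here $\Omega_1,\Omega_2,L_*,P$ are real-linear and $\hat v_\psi=\partial_\psi\hat v(\psi_*)$. The remainder is of order $(S+|\delta|+\|w\|+|E|)(|F|+\|w\|+|E|)$, so we may take

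$$\mathcal R=S^3+\eta S+\eta^2.$$

The objects $\Omega_1$, $\hat v_\psi$ and $L_*-L|_{\sigma_*}$ have norm $O(\varepsilon)$. In particular $L_*$ is invertible, and we can remove the term linear in $w$ by setting

$$\theta=\psi-\psi_*-\Omega_1L_*^{-1}w.$$

The functional $\Omega_1L_*^{-1}$ has the form $\operatorname{Re}\langle f\,\cdot\,\rangle$ with $f$ bounded, so it commutes with the time derivative. We find

$$\dot\theta=\Gamma F+\Lambda E+O(\mathcal R),$$

where $\Gamma=1+\Omega_1L_*^{-1}\hat v_\psi=1+O(\varepsilon^2)$ and $\Lambda=\Omega_2-\Omega_1L_*^{-1}P$. By (17),

$$\Lambda E=K\kappa\operatorname{Im}(e^{-i\psi_*}E)+O(\varepsilon|E|).\tag{25}$$

Equations (19) and (20) also give the cruder bound $\dot\theta\ge S^2/M-M\eta$ around the whole circle.

Taylor's formula gives $\Gamma F=4aS^2+a_1\delta+O(\mathcal R)$. By (18),

$$a=\tfrac12\varepsilon\,[\omega_0+O(\varepsilon)],\qquad a_1=-\varepsilon\,[s\kappa'(s)+O(\varepsilon)],\tag{26}$$

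evaluated at $\sigma_*$. Since $\theta-(\psi-\psi_*)=O(\varepsilon^3S^2)+O(\eta)$, all these estimates remain true with $S=|\sin(\theta/2)|$, which we use from now on. Thus

$$\dot\theta=4aS^2+\mu+\Lambda(E-E_*)+O(\mathcal R),\qquad\mu=a_1\delta+\Lambda E_*=O(\eta).\tag{27}$$

To remove the fluctuating term, define

$$Q_\pm(\tau)=\max_{\tau_0\le\tau_1\le\tau}\int_{\tau_1}^\tau\big[\pm\Lambda(E-E_*)-M\eta(S+\eta)\big]d\tau'.$$

For large $M$, Eq. (24) gives $0\le Q_\pm\le M\eta$. Almost everywhere, $\dot Q_\pm$ is at least the integrand. The variables $\theta_\pm=\theta\mp Q_\pm$ therefore satisfy

$$\dot\theta_+\le U_+(\theta_+),\qquad\dot\theta_-\ge U_-(\theta_-).$$

Here $U_\pm=4aS^2+\mu\pm M\mathcal R$ for $S$ below a small constant $S_0$. For $S>S_0$ we take $U_\pm$ to be positive constants, which the cruder bound allows.

Suppose first that $\mu\ge M_2\eta^2$ with $M_2$ large. Then $U_\pm$ are comparable to $S^2+\mu$, and

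$$\int_0^{2\pi}\frac{d\theta}{U_\pm}=\int_0^{2\pi}\frac{d\theta}{4aS^2+\mu}+O\Big(1+\int_0^{2\pi}\frac{\mathcal R\,d\theta}{(S^2+\mu)^2}\Big)=\frac\pi{\sqrt{a\mu}}+O\Big(\log\frac1\mu+\frac\eta\mu\Big).$$

Both comparison equations thus have mean frequency $2\sqrt{a\mu}+O(\eta\log(1/\eta))$.

Suppose instead that $\mu<M_2\eta^2$. Raising $\mu$ to $M_2\eta^2$ in $U_+$ bounds the frequency above by $O(\eta)$. Also, $\theta$ cannot cross an odd multiple of $\pi$ downwards, so it loses at most $2\pi$.

In both cases, (21) yields

$$m=2\sigma_*\sqrt{a\mu_+}+O\Big(\eta\log\frac1\eta+\frac{\log N}T\Big).\tag{28}$$

### C. Critical exponents

The term $\Lambda E_*$ in $\mu$ is a centered mean of the bounded independent variables $\Lambda u_*(x_j)$. Define

$$\alpha=4\sigma_*^2aa_1,\qquad\beta=4\sigma_*^2a\sqrt{\operatorname{Var}\Lambda u_*(x_1)}.$$

As $C\to\infty$, $e^{-i\psi_*}u_*\to A$ uniformly. Hence (25) and (26) give, at the corresponding root $s_\pm$,

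$$\alpha\to-2\omega_0s_\pm\kappa'(s_\pm),\qquad\frac\beta C\to2\omega_0^2\Big[\int g\,(\operatorname{Im}A)^2dx\Big]^{1/2}.\tag{29}$$

For large $C$, then, $\beta>0$, while $\alpha>0$ at $\sigma_c$ and $\alpha<0$ at $\sigma_c'$.

Write $4\sigma_*^2a\Lambda E_*=\beta\xi_N/\sqrt N$, so that $\xi_N$ has mean zero and variance one. Because $1/4<\vartheta<5/16$, Eq. (28) becomes

$$m=\sqrt{\big(\alpha\delta+\beta\xi_N/\sqrt N\big)_+}+O\Big(|\delta|\log\frac1{|\delta|}\Big)+o(N^{-1/4}),\tag{30}$$

uniformly over regular samples.

It remains to average. By our convention, $|m|\le N(1+C+\omega_0+\sigma\max_j|x_j|)$ for every sample, so irregular samples contribute negligibly to both moments. By the central limit theorem and the bound on its variance, $\xi_N$ can be coupled to a standard Gaussian $\xi$ so that $\langle\!\langle|\xi_N-\xi|\rangle\!\rangle\to0$. The inequality $(\sqrt{x_+}-\sqrt{y_+})^2\le|x-y|$ then gives convergence in mean square, uniformly in $\delta\sqrt N$. This proves our main statement.

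**Result 2.** *Under the assumptions of Result 1, Eq. (30) holds at each critical diversity. In particular, each transition is continuous with exponent $1/2$. Uniformly for $|\delta|\le N^{-3/10}$,*

$$\langle\!\langle m\rangle\!\rangle=N^{-1/4}\big[f_m(\delta\sqrt N)+o(1)\big],\qquad\chi=N^{1/2}\big[f_\chi(\delta\sqrt N)+o(1)\big],\tag{31}$$

*where*

$$f_m(X)=\int g(\xi)\sqrt{(\alpha X+\beta\xi)_+}\,d\xi,\qquad f_\chi(X)=\frac1{\sigma_*^2}\Big[\int g(\xi)(\alpha X+\beta\xi)_+\,d\xi-f_m(X)^2\Big].$$

*The finite-size exponents are $b=c=1/2$.*

The function $f_\chi$ is positive and vanishes at both infinities, so the peak of $\chi$ in this range grows as $N^{1/2}$. The range contains the whole window $|\delta|\lesssim N^{-1/3}$ proposed in [3]. Growth as $N^{2/3}$ in that window is therefore excluded in the regime treated here.

A collapse of $\langle\!\langle m\rangle\!\rangle$ is a weak test of $b$, because a pure square root has the form $N^{-b/2}f(\delta N^b)$ for every $b$. Equation (31) supplies a test with no adjustable amplitude: at either critical point,

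$$\frac{\langle\!\langle m^2\rangle\!\rangle}{\langle\!\langle m\rangle\!\rangle^2}\longrightarrow\frac{2\sqrt\pi}{\Gamma(3/4)^2}\approx2.36,$$

where $\Gamma(\cdot)$ is Euler's function.

## V. Conclusions

For strongly coupled active rotators with Gaussian frequencies, the global phase is pinned with strength $\kappa=R/(1-e^{-B^2/2})$. This function fixes both boundaries of synchronous firing and the minimal mean frequency needed for it. Near either boundary, a finite sample acts as a constant Gaussian shift of the threshold of order $N^{-1/2}$, even though a positive fraction of the rotators never locks. The exponents are $b=c=1/2$, and the scaling functions are explicit.

The results have definite limits. We have not computed $C_0$, so they do not by themselves decide the case $C=4$ simulated in [3]. They concern initial states satisfying (6), ratios $\sigma/C$ in a compact interval below Kuramoto's threshold, and the stated averaging times. We do not treat $T\to\infty$ at fixed $N$. The one-sided exponential distribution of [3] is also outside our argument, which uses the symmetry and analyticity of $g$.
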